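\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\Sch}{\mathscr S}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\title{Second order operators dominated by the Kohn-Laplacian\\ on decoupled boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine which quadratic expressions in the tangential Cauchy-Riemann vector fields of a decoupled boundary are controlled by the Kohn-Laplacian in $L^p$, $1<p<\infty$. The coefficients are arbitrary measurable functions. The answer is an explicit bound for their averages over certain nonisotropic balls.

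\subsection{Background}
Let $\K$ be the relative inverse of $\Box_b$ on a pseudoconvex boundary of finite type. If the eigenvalues of the Levi form are comparable, any two complex tangential derivatives of $\K$ are bounded on $L^p$; see Folland and Stein \cite{FS} and Koenig \cite{K}. Such maximal estimates in turn force a comparability condition (Derridj \cite{D}).

Nagel and Stein \cite{NS} found a substitute on the decoupled boundaries $\operatorname{Im}z_{n+1}=\sum_{j=1}^nP_j(z_j)$, where the eigenvalues are $\lambda_j=\partial\bar\partial P_j$. There $\Box_b$ acts diagonally, and each component has the form $-\sum W_j\bar W_j$ with $W_j\in\{Z_j,\bar Z_j\}$. Their main $L^p$ result, \cite[Theorem 2.4.2]{NS}, asserts that the following operators are bounded on every $L^p$, $1<p<\infty$, where $b$ is smooth and bounded:
\begin{enumerate}
\item[(1)] $W_k\bar W_k\K$ and $\bar W_k\bar W_l\K$;
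\item[(2)] $b\,\bar W_kW_k\K$, if $|b|\lambda_k\lesssim\min_l\lambda_l$;
\item[(3)] $b\,W_kW_k\K$, if $|b|\lesssim\min_{l\ne k}\lambda_l$.
\end{enumerate}
The products $W_k\bar W_l$ and $W_kW_l$ with $k\neq l$ are not covered, and optimality is tested on an example with $n=2$.

We prove a necessary and sufficient condition for this conclusion, for every quadratic expression, every dimension and every degree of forms. It shows that in the intermediate degrees the minimum in (2) can be replaced by the \emph{sum} of those $\lambda_l$ for which $W_l$ and $W_k$ are of opposite type, and by nothing larger. It also shows that (3) needs a correction: it is true locally, but not on the whole boundary.

\subsection{A special case}\label{ss:special}
Take $P_1=|z_1|^{m_1}$ and $P_2=|z_2|^{m_2}$ with $m_1,m_2$ positive and even. Let $\K$ be the inverse of $-(Z_1\bar Z_1+\bar Z_2Z_2)$. Our results contain the following.

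\begin{introtheorem}
Let $b$ be measurable and $1<p<\infty$.
\begin{enumerate}
\item[\rm(a)] $b\,\bar Z_1Z_1\K$ is bounded on $L^p$ if and only if $|b|\lesssim\lambda_2/(\lambda_1+\lambda_2)$ almost everywhere.
\item[\rm(b)] If $m_1=m_2$, the same criterion holds for $b\,Z_1Z_1\K$. The criterion for $b\,Z_1Z_2\K$ is then $|b|^2\lesssim\lambda_2/(\lambda_1+\lambda_2)$.
\item[\rm(c)] For any $m_1,m_2$ and smooth $b$, the two operators in {\rm(b)} are locally bounded on $L^p$ if and only if $|b|\lesssim\lambda_2$, respectively $|b|^2\lesssim\lambda_2$, on compact sets.
\item[\rm(d)] If $(m_1,m_2)=(4,2)$ and $0\ne b\in C_0^\infty$, then $b\,Z_1Z_1\K$ is bounded on $L^p$ exactly when $p<5$, and it maps $L^{5,1}$ to $L^5$.
\end{enumerate}
\end{introtheorem}

\subsection{Methods used}
We start from the heat semigroup formula for $\K$ in \cite{NS}, and from its expansion in Szeg\"o projections given there. The argument then has three steps.

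(1) \emph{Reduction to one parameter.} The terms in which a derivative falls on a Szeg\"o projection depend on two scales, the heat time and the frequency dual to $t=\operatorname{Re}z_{n+1}$. They decay geometrically as these scales separate. For each monomial we are left with one family of balls, and with a function $\theta$ that measures the loss of maximal regularity on each ball.

(2) \emph{Sparseness of the critical scales.} The function $\theta$ can change with the radius only where some $\lambda_j$ fails to be nearly constant. Since $\log\lambda_j$ has bounded mean oscillation, these scales obey a Carleson packing condition. Between two of them we use cancellation in $t$.

(3) \emph{Test functions.} For necessity we build functions adapted to a given ball which are CR in some of the variables and have prescribed second derivatives at a point. They isolate the coefficients one at a time.

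\subsection{Previous work}
To our knowledge \cite[Theorem 2.4.2]{NS} is the strongest earlier result on this problem. Noncomparable eigenvalues had been studied by Machedon \cite{Ma}, by Fefferman, Kohn and Machedon \cite{FKM} in H\"older spaces, and by Grigis and Rothschild \cite{GR} in $L^2$. For recent maximal estimates without pseudoconvexity see Coacalle \cite{Co}. The kernel estimates in $\C^2$ on which we rely come from \cite{NRSW} and \cite{NS1}; see also Street \cite{Str}. Heat kernels at a fixed frequency in $t$ were studied by Raich \cite{R}.

The form of our conditions comes from Euclidean trace inequalities. The ball condition is of the type used by Fefferman and Phong \cite{F}. For Riesz potentials, Korobkov and Kristensen \cite{KK} proved the $L^{p,1}$ trace inequality under such a condition; see also \cite{MPS}. Our second condition, and the arguments concerning it, are adapted from Sawyer \cite{Sa} and Verbitsky \cite{V}.

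\subsection{Organization of the paper}
The results are stated in Section 2. Section 3 gives the geometry and the kernel estimates, and Section 4 decomposes $\K$. Sufficiency is proved in Section 5 and necessity in Section 6. Section 7 treats smooth coefficients, and Section 8 contains examples.

\section{Definitions and statement of results}

\subsection{The operators}
Let $n\ge2$, and let $P_1,\dots,P_n$ be subharmonic, nonharmonic polynomials on $\C$. Put $\lambda_j=\partial\bar\partial P_j$ and $m=2+\max_j\deg\lambda_j$. We identify the boundary with $M=\C^n\times\R$, with Lebesgue measure, and write its points as $x=(z,t)$ and $y=(w,t')$. Set
\begin{equation}\label{e:Z}
T=\partial_t,\qquad Z_j=\partial_{z_j}+i\,\partial P_j(z_j)\,T,\qquad \bar Z_j=\partial_{\bar z_j}-i\,\bar\partial P_j(z_j)\,T .
\end{equation}
Fields with different indices commute, and $\bar Z_jZ_j=Z_j\bar Z_j+2i\lambda_jT$.

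Fix $J\subset\{1,\dots,n\}$. On the coefficient of $d\bar z_J$ the Kohn-Laplacian acts as $\Box_J=\sum\Box_j$, where $\Box_j=-\bar Z_jZ_j$ for $j\in J$ and $\Box_j=-Z_j\bar Z_j$ for $j\notin J$. Let $S_j$ be the orthogonal projection onto the null space of $\Box_j$, and put $G_j(s)=e^{-s\Box_j}-S_j$ and $S=\prod S_j$. The operators with index $j$ act in the variables $(z_j,t)\in M_j=\C\times\R$. They commute with translations in $t$ and with the operators having other indices. The relative fundamental solution of \cite{NS} is
\begin{equation}\label{e:K}
\K_J=\int_0^\infty(e^{-s\Box_J}-S)\,ds=\sum_{A\ne\emptyset}\int_0^\infty G_A(s)\,ds,\qquad
G_A(s)=\prod_{j\in A}G_j(s)\prod_{j\notin A}S_j ,
\end{equation}
where $A\subset\{1,\dots,n\}$. It satisfies $\K_J\Box_J=\Box_J\K_J=I-S$. It maps the Schwartz class $\Sch$ continuously into $C^\infty(M)$ (Lemma \ref{l:conv}). Boundedness will always mean an estimate for $f\in\Sch$; by Fatou's lemma one may equally use $C_0^\infty$.

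By a \emph{monomial} we mean one of
\[
Z_kZ_l\ \ (k\le l),\qquad Z_k\bar Z_l,\qquad \bar Z_k\bar Z_l\ \ (k\le l),\qquad T .
\]
We consider operators $Q=\sum_Yb_YY$, where $Y$ runs over the monomials and the $b_Y$ are measurable functions on $M$. Every quadratic expression in the $Z_j,\bar Z_j$ has a unique expansion of this form. So does the conjugate operator $\bar Q$, defined by $\bar Qu=\overline{Q\bar u}$. With $J^c$ the complement of $J$, we have
\begin{equation}\label{e:conj}
\overline{Q\K_Jf}=\bar Q\,\K_{J^c}\bar f .
\end{equation}

\subsection{The conditions on the coefficients}
For $z,w\in\C$ put
\[
\Lambda_j(z,r)=\max_{a,a'\ge1}|\partial^a\bar\partial^{a'}P_j(z)|\,r^{a+a'},\qquad
\gamma_j(z,w)=2\operatorname{Im}\sum_{a\ge1}\frac{\partial^aP_j(z)}{a!}(w-z)^a .
\]
Let $\mu_j(z,\cdot)$ be the inverse function of $\Lambda_j(z,\cdot)$. On $M$ put $t_x(y)=t'-t+\sum_j\gamma_j(z_j,w_j)$, and define the boxes
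\[
R(x;\mathbf r,\delta)=\{y:\ |w_j-z_j|<r_j\text{ for all }j,\ \ |t_x(y)|<\delta\}.
\]

Given a monomial $Y$, let $E=E(Y,J)$ be the union of $J$ with the set of $l$ for which $\bar Z_l$ occurs in $Y$. Define
\[
\rho(z,\delta)=\begin{cases}\min_{j\in E}\mu_j(z_j,\delta),&E\ne\emptyset,\\ \max_{1\le j\le n}\mu_j(z_j,\delta),&E=\emptyset,\end{cases}
\qquad r_j(z,\delta)=\min\{\mu_j(z_j,\delta),\rho(z,\delta)\}.
\]
The \emph{ball} with center $x$ and radius $\delta$, relative to $(Y,J)$, is $B(x,\delta)=R(x;\mathbf r(z,\delta),\delta)$. To $B=B(x,\delta)$ we attach the number
\[
\theta(B)=\theta(z,\delta)=\begin{cases}\rho^2/(r_kr_l)&\text{if $Y\neq T$ has indices }k,l,\\ \rho^2/\delta&\text{if }Y=T.\end{cases}
\]
Write $\av{g}_B$ for the mean of $g$ over $B$. We introduce two conditions on a function $b\in L^p_{\rm loc}$, the second only for $p>2$. Each is to hold for all balls $B$, with $C$ independent of $B$:
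\begin{gather}
\theta(B)\,\av{|b|^p}_B^{1/p}\le C,\tag{${\rm C}_p$}\\
\int_B\Big[\sup_{y\in B'\subset B}\theta(B')^2\av{|b|^p}_{B'}\Big]^{p/(p-2)}dy\le C\int_B|b|^p.\tag{${\rm S}_p$}
\end{gather}
Taking $B'=B$ shows that $({\rm S}_p)$ implies $({\rm C}_p)$.

We say that $(Q,J)$ satisfies a condition if each coefficient $b_Y$ of $Q$ satisfies it relative to $(Y,J)$, and each coefficient of $\bar Q$ satisfies it relative to $(Y,J^c)$.

\subsection{Statement of results}

\begin{theorem}\label{t:main}
Let $Q$ have measurable coefficients and let $1<p<\infty$. Then $Q\K_J$ is bounded from the Lorentz space $L^{p,1}(M)$ to $L^p(M)$ if and only if $(Q,J)$ satisfies $({\rm C}_p)$. In that case $Q\K_J$ is bounded on $L^q(M)$ for $1<q<p$.

In particular, $Q\K_J$ is bounded on $L^p(M)$ for every $1<p<\infty$ if and only if $(Q,J)$ satisfies $({\rm C}_p)$ for every such $p$.
\end{theorem}

Let $p_0$ be the supremum of the exponents for which $({\rm C}_p)$ holds, with $p_0=1$ if there are none. Then $Q\K_J$ is bounded on $L^p$ for $1<p<p_0$ and unbounded for $p>p_0$. The next theorem concerns the remaining exponent.

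\begin{theorem}\label{t:end}
If $Q\K_J$ is bounded on $L^p(M)$, then $(Q,J)$ satisfies $({\rm C}_p)$ when $1<p\le2$, and $({\rm S}_p)$ when $2<p<\infty$. The converse holds if the coefficients of $Q$ do not depend on $t$.
\end{theorem}

For coefficients that depend on $t$, we do not have a characterization of strong type at the single exponent $p_0$.

Write $\Box_J=-\sum W_j\bar W_j$, so that $W_j=\bar Z_j$ for $j\in J$ and $W_j=Z_j$ otherwise. Let $J_k$ be whichever of $J,J^c$ does not contain $k$.

\begin{corollary}\label{c:box}
Let $b$ be measurable and $1<p<\infty$. Then $b\,\bar W_kW_k\K_J$ is bounded on $L^p(M)$ if and only if $b\in L^\infty$ and, almost everywhere,
\[
|b|\,\lambda_k\lesssim\sum_{j\in J_k}\lambda_j\quad\text{if }J_k\ne\emptyset,\qquad
|b|\,\lambda_k\lesssim\min_j\lambda_j\quad\text{if }J_k=\emptyset .
\]
\end{corollary}

For smooth coefficients, the local problem has an answer in terms of the eigenvalues alone. For nonempty $E\subset\{1,\dots,n\}$, let $\nu(Y,E)$ be the number of factors of $Y$ whose index is not in $E$, with the convention $\nu(T,E)=2$. We say that $b$ satisfies (L) relative to $(Y,J)$ if, on each compact set,
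\begin{equation}
|b|\lesssim\Big(\sum_{j\in E}\lambda_j\Big)^{\nu(Y,E)/2}\tag{L}
\end{equation}
for $E=E(Y,J)$. When $E(Y,J)$ is empty, we require this for each of $E=\{1\},\dots,\{n\}$.

\begin{theorem}\label{t:loc}
Let $Q$ have $C^\infty$ coefficients and let $1<p<\infty$. Then $\chi Q\K_J\chi$ is bounded on $L^p(M)$ for every $\chi\in C_0^\infty(M)$ if and only if $(Q,J)$ satisfies {\rm(L)}.
\end{theorem}

For $b\,W_kW_k$, condition (L) reads $|b|\lesssim\sum_{j\in J_k}\lambda_j$ if $J_k\ne\emptyset$, and $|b|\lesssim\min_{j\ne k}\lambda_j$ otherwise. For $b\,W_k\bar W_l$ with $k\ne l$, it reads $|b|^2\lesssim\lambda_l+\sum_{j\in J_k}\lambda_j$.

\section{Geometry and analysis on $M_j$ and on $M$}

\subsection{Balls}
For $a\ge1$ we have
\begin{equation}\label{e:grow}
a^{1/m}\mu_j(z,\delta)\le\mu_j(z,a\delta)\le a^{1/2}\mu_j(z,\delta),
\end{equation}
and the same holds for $\rho$ and $r_j$. Taylor's formula gives $\Lambda_j(w,r)\le e^{2|w-z|/r}\Lambda_j(z,r)$. Using this in both directions with $r=\mu_j(z,\delta)$, we get
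\begin{equation}\label{e:lip}
|\log\mu_j(w,\delta)-\log\mu_j(z,\delta)|\le|w-z|/\mu_j(z,\delta).
\end{equation}
Hence $\mu_j$, $\rho$, $r_j$ and $\theta$, evaluated at radius $\delta$, are constant up to bounded factors on $B(x,\delta)$. By equivalence of norms on polynomials, $\Lambda_j(z,r)\approx r^2\sup_{|w-z|\le r}\lambda_j(w)$.

We call $(w-z,t_x(y))$ the \emph{normalized coordinates} at $x$. In these coordinates the vector fields keep the form \eqref{e:Z}, with $P_j$ replaced by the sum $P_j^x$ of the mixed terms of its Taylor expansion at $z_j$.

If $|w-z|,|w'-z|\le r$, then
\begin{equation}\label{e:cocycle}
|\gamma_j(z,w')-\gamma_j(z,w)-\gamma_j(w,w')|\lesssim\Lambda_j(z,r).
\end{equation}
Indeed, the expression inside the absolute value is linear in $P_j$ and vanishes for harmonic polynomials, so $P_j$ may be replaced by its mixed terms at $z$.

It follows that the balls are doubling, and that there is $C_0>1$ with the following property: every ball of radius at most $\delta$ that meets $B=B(x,\delta)$ lies in $B^*=B(x,C_0\delta)$. The covering lemma and the differentiation theorem therefore apply \cite[Chapter I]{St}.

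\subsection{A maximal operator}
Call a box $R(x;\mathbf r,\delta)$ \emph{admissible} if $r_j\le\mu_j(z_j,\delta)$ for all $j$. Every ball is admissible. Let $\MM f(y)$ be the supremum of the means of $|f|$ over the admissible boxes containing $y$. Then
\begin{equation}\label{e:FS}
\Big\|\Big(\sum(\MM f_i)^2\Big)^{1/2}\Big\|_q\lesssim\Big\|\Big(\sum|f_i|^2\Big)^{1/2}\Big\|_q,\qquad1<q<\infty .
\end{equation}

To see this, note that by \eqref{e:cocycle} an admissible box containing $y$ lies in $R(y;2\mathbf r,C\delta)$. The mean over the latter box is dominated by a composition of $n+1$ means. For each $j$ we take the mean in the variables $(z_j,t)$ over the box in $M_j$ with radii $2r_j$ and $\Lambda_j(w_j,2r_j)\lesssim\delta$, and then we take a mean in $t$ over an interval of length $C'\delta$. Thus $\MM\lesssim\MM_0\MM_1\cdots\MM_n$, where $\MM_0$ is the Hardy-Littlewood operator in $t$ and $\MM_j$ is that of the space of homogeneous type $M_j$. Each factor satisfies the Fefferman-Stein inequality \cite{GLY}.

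\subsection{Known estimates}\label{ss:known}
Let $\tau$ be dual to $t$, so that $T$ has symbol $i\tau$. On $M_j$ the control distance is $d=d(x,y)\approx|w-z|+\mu_j(z,|t_x(y)|)$; see \cite{NSW}. Let $X^\alpha$ denote a product of $|\alpha|$ of the fields $Z_j,\bar Z_j$, acting in either variable of a kernel. Put $\Gamma_\alpha(r)=r^{-2-|\alpha|}\Lambda_j(z,r)^{-1}$. We use the following facts.

\begin{enumerate}
\item[(K1)] $|X^\alpha G_j(s)(x,y)|\lesssim\Gamma_\alpha(d+\sqrt s)$. If $d\ge\sqrt s$, then $|X^\alpha e^{-s\Box_j}(x,y)|\lesssim(\sqrt s/d)^N\Gamma_\alpha(d)$ for every $N$. See \cite{NS1} and \cite[Theorem 3.3.3]{NS}.
\item[(K2)] $|X^\alpha(e^{-\delta|\tau|}S_j)(x,y)|\lesssim\Gamma_\alpha(d+\mu_j(z,\delta))$. This is the estimate of \cite{NRSW} for the Szeg\"o kernel at height $\delta$; see also \cite[Theorem 3.3.2 and \S7.2]{NS}.
\item[(K3)] If $j\in J$, then $S_j$ annihilates functions with spectrum in $\tau>0$. See \cite[Lemma 5.2.1]{NS}.
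\item[(K4)] Each $S_j$ is bounded on $L^q$, $1<q<\infty$. So is $Y\int_0^\infty\prod_{j\in A}G_j(s)\,ds$, if $Y$ is a product of two of the fields $Z_j,\bar Z_j$ with indices in $A$. This is \cite[Theorems 3.3.1 and 5.4.1]{NS}, applied in the variables $((z_j)_{j\in A},t)$.
\end{enumerate}
None of these depends on assertion (3) quoted in the introduction.

\subsection{Localization in frequency}
For $\eta\in C_0^\infty(\R\setminus\{0\})$, let $\eta_\delta$ be the Fourier multiplier $\eta(\delta\tau)$. Fix $0\le\psi\in C_0^\infty((\frac12,2))$ with $\sum_\delta\psi(\delta\tau)=1$ for $\tau>0$. Here and below, sums in $\delta$ run over $2^{\mathbb Z}$. Put $\Psi(\tau)=\psi(|\tau|)$.

We write $O[r,\delta]$ for a kernel on $M_j$ which, at the point $x$ under consideration, is bounded for all $y$ and $N$ by
\[
C_N\,r^{-2}\delta^{-1}\big(1+|w-z|/r+|t_x(y)|/\delta\big)^{-N}.
\]

\begin{lemma}\label{l:ker}
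Let $\mu=\mu_j(z,\delta)$. Then
\begin{enumerate}
\item[\rm(a)] $X^\alpha\eta_\delta S_j=\mu^{-|\alpha|}O[\mu,\delta]$;
\item[\rm(b)] $X^\alpha\eta_\delta G_j(s)=(\mu^2/s)^2\mu^{-|\alpha|}O[\mu,\delta]$ if $s\ge\mu^2$;
\item[\rm(c)] $X^\alpha\eta_\delta G_j(s)=s^{-|\alpha|/2}O[\sqrt s,\delta]+\mu^{-|\alpha|}O[\mu,\delta]$ if $s\le\mu^2$.
\end{enumerate}
Each additional derivative $T$ costs a factor $\delta^{-1}$.
\end{lemma}

\begin{proof}
For $a,a'\ge1$, the field $(\partial^a\bar\partial^{a'}P_j)T$ is a constant multiple of a commutator of length $a+a'$. So each $T$ applied to the kernel of $G_j(s)$ contributes a factor $\Lambda_j(z,d+\sqrt s)^{-1}$ in (K1). If $s\ge\mu^2$, it follows that
\[
|\delta^NT^NX^\alpha G_j(s)(x,y)|\lesssim\mu^{-2-|\alpha|}\delta^{-1}\Big(\frac{\sqrt s+|w-z|}{\mu}+\frac{|t_x(y)|}{\delta}\Big)^{-1-N}.
\]
Now $\eta_\delta=\tilde\eta_\delta\,\delta^NT^N$ with $\tilde\eta=(i\tau)^{-N}\eta$. The operator $\tilde\eta_\delta$ is convolution in $t$ with a Schwartz function at scale $\delta$, and so preserves this bound. This proves (b). The same argument proves (a), starting from (K2) and writing $\eta_\delta=(e^{|\tau|}\eta)_\delta\,e^{-\delta|\tau|}$.

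For (c), fix $x$ and put $r=\sqrt s$ and $\varepsilon=\Lambda_j(z,r)\le\delta$. Consider
\[
k=X^\alpha G_j(s)+\sum_{\delta'\ge c\varepsilon}X^\alpha\Psi_{\delta'}S_j
=X^\alpha e^{-s\Box_j}-\sum_{\delta'<c\varepsilon}X^\alpha\Psi_{\delta'}S_j .
\]
If $c$ is small in terms of the support of $\eta$, then $\eta_\delta k=X^\alpha\eta_\delta(G_j(s)+S_j)$.

The first formula for $k$, with (K1) and (a), gives $|k|\lesssim r^{-2-|\alpha|}\varepsilon^{-1}$. For $d\ge r$ we use the second. With $\mu'=\mu_j(z,\delta')$, part (a) bounds the term with index $\delta'$ by a multiple of $(\mu')^{-2-|\alpha|}(\delta')^{-1}(\mu'/d)^N$. For large $N$ these terms sum geometrically, by \eqref{e:grow}. Together with (K1) this gives $|k|\lesssim r^{-2-|\alpha|}\varepsilon^{-1}(r/d)^N$.

Since $|t_x(y)|/\varepsilon\lesssim(1+d/r)^m$, we have shown that $k=r^{-|\alpha|}O[r,\varepsilon]$. Hence $\eta_\delta k=r^{-|\alpha|}O[r,\delta]$, and (c) follows from (a). Finally, $T\eta_\delta=\delta^{-1}(i\tau\eta)_\delta$.
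\end{proof}

Suppose that $k_j$ acts in $(z_j,t)$, commutes with translations in $t$, and is $O[r_j,\delta]$ at $x$, where $r_j\le\mu_j(z_j,\delta)$. The kernel of $k_1\cdots k_n$ is the convolution in $t$ of the $n$ kernels. It is therefore bounded by
\begin{equation}\label{e:prodker}
C_N\,\delta^{-1}\prod_jr_j^{-2}\,\Big(1+\sum_j|w_j-z_j|/r_j+|t_x(y)|/\delta\Big)^{-N}.
\end{equation}
The boxes $R(x;2^a\mathbf r,2^{am}\delta)$, $a\ge0$, are admissible. Consequently, for any fixed $C$,
\begin{equation}\label{e:prod}
|k_1\cdots k_nf(x)|\lesssim\MM f(y)\qquad\text{for all }y\in R(x;C\mathbf r,C\delta).
\end{equation}
To apply this to $G_A(s)\psi_\delta$, we insert in each factor a multiplier $\eta_\delta$ with $\eta=1$ on the support of $\psi$.

\section{Decomposition of the relative fundamental solution}

\subsection{Summation over frequencies}
Put $f^\sharp(z)=\int|f(z,t)|\,dt$.

\begin{lemma}\label{l:conv}
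For $f\in\Sch$ the series $\K_Jf=\sum_\delta\K_J\Psi_\delta f$ converges in $C^\infty(M)$, and $\K_J:\Sch\to C^\infty(M)$ is continuous. If $U\subset M$ is bounded and open and $1<p<\infty$, then
\begin{equation}\label{e:low}
\|\K_J\Psi_\delta f\|_{W^{2,p}(U)}\lesssim\delta^{-1/2}\big(\|f\|_1+\|f^\sharp\|_{L^p(\C^n)}\big),\qquad\delta\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
By conjugation it suffices to consider $u=\K_J\psi_\delta f$. We work on a bounded neighborhood of $\bar U$.

Let $\delta\ge1$, so that $1\lesssim\mu_j\lesssim\delta^{1/2}$. Choose $j\in A$. For $s\ge1$, Lemma \ref{l:ker} and \eqref{e:prodker} bound the kernel of $T^aG_A(s)\psi_\delta$ by a multiple of
\[
\delta^{-1}\min(s,\mu_j^2)^{-1}(1+s/\mu_j^2)^{-2}.
\]
The integral of this over $s\ge1$ is $O(\delta^{-1}\log(2+\delta))$. For $s\le1$, the same estimates bound $T^aG_A(s)\psi_\delta f$ by a multiple of $\delta^{-1}$ times the strong maximal function of $f^\sharp$. So the local $L^p$ norm of each $T^au$ is bounded by a multiple of the right side of \eqref{e:low}.

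Also $|\psi_\delta f|\lesssim\delta^{-1}f^\sharp$, and all derivatives of $S\psi_\delta f$ are $O(\delta^{-1}\|f\|_1)$. The operator $\Box_J-T^2$ is elliptic, and
\[
(\Box_J-T^2)T^au=(I-S)\psi_\delta T^af-T^{a+2}u .
\]
Interior elliptic estimates give \eqref{e:low}. By iteration they bound each derivative of $u$ by $\delta^{-1/2}$ times a Schwartz seminorm of $f$.

For $\delta\le1$, write $\psi_\delta=\delta^N\tilde\psi_\delta T^N$. By \eqref{e:prod}, the functions $T^au$ and all derivatives of $(I-S)\psi_\delta f$ are bounded by arbitrarily high powers of $\delta$ times Schwartz seminorms of $f$. The same iteration applies.
\end{proof}

By this lemma, \eqref{e:conj} and Fatou's lemma, an estimate for $Q\K_J$ follows from estimates for
\begin{equation}\label{e:term}
b_Y\,Y\int_0^\infty G_A(s)\sum_{\delta\in\Delta}\psi_\delta f\,ds
\end{equation}
that are uniform over finite sets $\Delta\subset2^{\mathbb Z}$, together with the same estimates for $(\bar Q,J^c)$.

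Call the pair $(Y,A)$ \emph{regular} if $Y\ne T$ and both indices of $Y$ lie in $A$. By (K4), the $L^p$ norm of \eqref{e:term} is then at most $C\|b_Y\|_\infty\|f\|_p$.

\subsection{The remaining terms}\label{ss:dec}
Fix a pair $(Y,A)$ which is not regular, and an integer $h\ge0$. For $2^h\delta\in\Delta$ put
\[
u_\delta(x)=\int_{\rho(z,\delta)^2}^{\rho(z,2\delta)^2}\big(YG_A(s)\psi_{2^h\delta}f\big)(x)\,ds,\qquad
F_\delta=2^{-h/m}\MM(\psi_{2^h\delta}f),
\]
where the upper limit of integration is replaced by $\infty$ when $h=0$. For the other $\delta$ put $u_\delta=F_\delta=0$. Set $u=\sum_\delta u_\delta$ and $F=(\sum_\delta F_\delta^2)^{1/2}$.

The expression \eqref{e:term} is the sum over $h\ge0$ of the functions $b_Yu$. Differentiation under the integral is justified because, by Lemma \ref{l:ker}, the integrand is locally $O(s^{-1/2})$ near $0$ and $O(s^{-2})$ near $\infty$. By \eqref{e:FS} and Littlewood-Paley theory in $t$,
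\begin{equation}\label{e:F}
\|F\|_q\lesssim2^{-h/m}\|f\|_q,\qquad1<q<\infty .
\end{equation}
The limits of integration do not depend on $t$. Therefore $u_\delta(z,\cdot)$ has spectrum in $\frac12\le2^h\delta\tau\le2$. All constants below are independent of $h$ and $\Delta$.

\begin{proposition}\label{p:dec}
If $\varepsilon\le\delta$ and $y\in B(x,\varepsilon)$, then
\begin{align}
|u_\delta(x)|&\lesssim\theta(z,\delta)F_\delta(y),\label{e:size}\\
|u_\delta(x)-u_\delta(y)|&\lesssim(\varepsilon/\delta)^{1/m}\theta(z,\delta)F_\delta(y).\label{e:hold}
\end{align}
\end{proposition}

\begin{proof}
Let $\rho,r_j,\theta$ be evaluated at $(z,\delta)$, and put $e_s=YG_A(s)\psi_{2^h\delta}f$. Let $s\approx\rho^2$ if $h\ge1$, and $s\gtrsim\rho^2$ if $h=0$. We claim that at every $x'\in B(x,\delta)$,
\begin{equation}\label{e:claim}
|e_s|+\sum_jr_j\big(|Z_je_s|+|\bar Z_je_s|\big)+\delta|Te_s|\lesssim\theta\rho^2s^{-2}F_\delta(y).
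\end{equation}

Apply Lemma \ref{l:ker} at $x'$, with $2^h\delta$ in place of $\delta$. The radii that occur in the $j$th factor are $\mu_j(z_j',2^h\delta)$ and possibly $\sqrt s$. Both are $\gtrsim r_j$. Hence \eqref{e:prod} applies with the point $y$, and each derivative of index $j$ costs at most $C/r_j$.

If $Y\ne T$, one of its indices, say $k$, is not in $A$. That derivative falls on $S_k$, so it costs only $\mu_k(z_k',2^h\delta)^{-1}\lesssim2^{-h/m}/r_k$. If $Y=T$, the cost is $2^{-h}/\delta$. In either case $Y$ costs at most $C2^{-h/m}\theta/\rho^2$. This proves \eqref{e:claim} for $s\approx\rho^2$.

Now let $h=0$ and $s\gg\rho^2$. We have $e_s=0$ unless $E\subset A$. This follows from (K3), from $\bar Z_lS_l=0$ for $l\notin J$, and from the fact that the barred fields stand on the right in a monomial. Since $A\ne\emptyset$, the inclusion $E\subset A$ gives some $j\in A$ with $\mu_j(z_j,\delta)\le\rho$. Lemma \ref{l:ker}(b) then supplies the factor $(\rho^2/s)^2$. This proves the claim, and \eqref{e:size} follows by integration in $s$.

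For \eqref{e:hold}, put $\beta=(\varepsilon/\delta)^{1/m}$, so that $|w_j-z_j|\le\beta r_j$ and $|t_x(y)|\le\beta\delta$. Join $x$ to $y$ by a segment in the normalized coordinates at $x$. Along it $|\partial P_j^x|\lesssim\delta/r_j$. So its tangent is a combination of $r_jZ_j$, $r_j\bar Z_j$ and $\delta T$ with coefficients $O(\beta)$, and
\[
|e_s(x)-e_s(y)|\lesssim\beta\,\theta\rho^2s^{-2}F_\delta(y).
\]
By \eqref{e:lip}, the finite limits of integration at $x$ and at $y$ differ by $O(\beta\rho^2)$. These two estimates and \eqref{e:claim} give \eqref{e:hold}.
\end{proof}

\section{$L^p$ regularity of $Q\K_J$}

\subsection{Critical scales}\label{ss:crit}
Fix $(Y,J)$. Call $\delta\in2^{\mathbb Z}$ \emph{critical at $z$} if $\theta(z,\cdot)$ is not constant on $[\delta/2,\delta]$.

The function $\theta(z,\cdot)$ is piecewise of the form $c\,\delta^a$. The number of pieces is bounded, and $a$ lies in a fixed finite set. It follows that each interval $[2^i,2^{i+1})$ contains $\theta(z,\delta)$ for only boundedly many critical $\delta$. So, over any finite set of critical scales,
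\begin{equation}\label{e:lac}
\sum\theta(z,\delta)\lesssim\max\theta(z,\delta).
\end{equation}

Suppose that no $\lambda_j(z_j)$ vanishes, as is the case for almost every $z$. For small $\delta$ we then have $\mu_j^2=\delta/\lambda_j$, and $\theta(z,\delta)$ has a constant value $\theta(z,0)$. If $b$ satisfies $({\rm C}_p)$, the differentiation theorem gives
\begin{equation}\label{e:zero}
|b(x)|\,\theta(z,0)\lesssim1\quad\text{almost everywhere}.
\end{equation}
When $Y\neq T$ we have $\theta\ge1$, so $b$ is bounded. This disposes of the regular pairs in the proofs below.

Put $\kappa_\delta(x)=|b(x)|\theta(z,\delta)$ if $\delta$ is critical at $z$, and $\kappa_\delta(x)=0$ otherwise.

\begin{lemma}\label{l:carl}
If $b$ satisfies $({\rm C}_p)$, then for every measurable $\Omega\subset M$,
\[
\sum_\delta\int_{\{x:\,B(x,\delta)\subset\Omega\}}\kappa_\delta^p\,dx\lesssim|\Omega| .
\]
\end{lemma}

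\begin{proof}
We first show that for every ball $B_0=B(x^0,\delta_0)$,
\begin{equation}\label{e:carl}
\sum_{\delta\le\delta_0}\int_{B_0}\kappa_\delta^p\lesssim|B_0| .
\end{equation}
Let $U_\delta\subset B_0^*$ be the union of the balls $B(x,\delta)$ such that $x\in B_0$ and $\delta$ is critical at $z$. Choose a maximal disjoint family of these balls, and apply $({\rm C}_p)$ to their enlargements. This gives $\int_{B_0}\kappa_\delta^p\lesssim|U_\delta|$. It remains to count the $\delta$ for which a given $y$ lies in $U_\delta$.

Let $y\in B(x,\delta)$ with $x$ as above. On each piece of $[\delta/2,\delta]$, each of $\rho,r_1,\dots,r_n$ equals one of the $\mu_j$ that are at most $\rho$. If these were all constant multiples of the square root of the radius, $\theta$ would be constant. So there are $j$ and $\delta'\in[\delta/2,\delta]$ such that $r=\mu_j(z_j,\delta')\le\rho(z,\delta')$, and such that the maximum defining $\Lambda_j(z_j,r)$ is attained by a term of degree at least three.

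Put $R_j=r_j(z^0,\delta_0)$ and $L_j=R_j^{-2}\Lambda_j(z_j^0,R_j)$. Then $r=r_j(z,\delta')\lesssim R_j$. Also $|w_j-z_j|\le2r$ and $\mu_j(w_j,\delta)\approx r$. Therefore
\[
\lambda_j(w_j)r^2\lesssim\Lambda_j(z_j,r)\lesssim(r/R_j)^3\Lambda_j(z_j,R_j)\approx r^3L_j/R_j ,
\]
and so
\[
\lambda_j(w_j)/L_j\lesssim\mu_j(w_j,\delta)/R_j\lesssim1 .
\]
By \eqref{e:grow}, the number of dyadic $\delta$ for which this holds with some $j$ is at most
\[
C+C\sum_j\log^+\big(L_j/\lambda_j(w_j)\big).
\]
Now $L_j$ is comparable to the supremum of $\lambda_j$ over the $j$th disc of $B_0^*$. For a nonzero polynomial $\lambda$, the mean of $\log(\sup|\lambda|/|\lambda|)$ over a disc is bounded in terms of the degree alone. Hence $\sum|U_\delta|\lesssim|B_0|$, which proves \eqref{e:carl}.

To deduce the lemma, we may restrict $\delta$ to be bounded above. Among the balls of dyadic radius contained in $\Omega$, select a maximal disjoint family in order of decreasing radius. Each $B(x,\delta)\subset\Omega$ then lies in $B^*$ for a selected $B$ of radius at least $\delta$. Apply \eqref{e:carl} to these $B^*$ and sum.
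\end{proof}

For almost every $z$, we divide $2^{\mathbb Z}$ into consecutive \emph{blocks} by starting a new block at each critical scale. On the initial block $\theta(z,\cdot)=\theta(z,0)$. On the block starting at a critical $\delta$, we have $\theta(z,\cdot)=\theta(z,\delta)$.

\subsection{Sufficiency in Theorem \ref{t:main}}
Let $b=b_Y$ satisfy $({\rm C}_p)$, and use the notation of Section \ref{ss:dec}. Put $v_\delta=u_\delta/\theta(z,\delta)$ and
\[
V=\sup_{\delta_1\le\delta_2}\Big|\sum_{\delta_1\le\delta\le\delta_2}v_\delta\Big| .
\]
We have $|v_\delta|\lesssim F_\delta$, and the $v_\delta(z,\cdot)$ have spectra in dyadic intervals. A sum $\sum_{\delta\ge\delta_1}v_\delta$ differs from a smooth low frequency cutoff of $\sum v_\delta$ by $O(\MM_0F)$. Thus $V\lesssim\MM_0(\sum v_\delta)+\MM_0F$, and Littlewood-Paley theory gives $\|V\|_q\lesssim\|F\|_q$.

The sublinear map $f\mapsto g=V+F$ is defined on each $L^q$, $1<q<\infty$, and by \eqref{e:F} its norm there is $O(2^{-h/m})$. By real interpolation,
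\begin{equation}\label{e:g}
\|g\|_{L^{p,1}}\lesssim2^{-h/m}\|f\|_{L^{p,1}} .
\end{equation}

Fix $x$. Let $\mathcal I$ be the block starting at a scale $\delta$ critical at $z$, and let $y\in B(x,\delta)$. By \eqref{e:hold},
\[
\Big|\sum_{\delta'\in\mathcal I}u_{\delta'}(x)\Big|\le\Big|\sum_{\delta'\in\mathcal I}\theta(w,\delta')v_{\delta'}(y)\Big|+C\theta(z,\delta)F(y).
\]
On $\mathcal I$ we have $\theta(w,\delta')\approx\theta(z,\delta')=\theta(z,\delta)$. Since $\theta(w,\cdot)$ has boundedly many intervals of monotonicity, its variation on $\mathcal I$ is $O(\theta(z,\delta))$. Summation by parts bounds the right side by $C\theta(z,\delta)g(y)$. Using \eqref{e:zero} for the initial block, we obtain
\[
|b(x)u(x)|\lesssim g(x)+\sum_\delta\kappa_\delta(x)\inf_{B(x,\delta)}g
=g(x)+\int_0^\infty\sum_{\delta:\,B(x,\delta)\subset\{g>a\}}\kappa_\delta(x)\,da .
\]
By \eqref{e:lac}, the last sum is at most a constant times the $\ell^p$ norm of its terms. By Lemma \ref{l:carl}, its norm in $L^p(M)$ is therefore $O(|\{g>a\}|^{1/p})$. Minkowski's inequality gives $\|bu\|_p\lesssim\|g\|_{L^{p,1}}$. Summing over $h$ with \eqref{e:g} proves that $Q\K_J$ maps $L^{p,1}$ to $L^p$.

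By H\"older's inequality, $({\rm C}_p)$ implies $({\rm C}_{p_1})$ for $1<p_1<p$. Real interpolation between $p_1$ and $p$ gives boundedness on $L^q$ for $p_1<q<p$. \qed

\subsection{Sufficiency in Theorem \ref{t:end}}
Suppose that $b$ does not depend on $t$. By \eqref{e:F} it is enough to prove $\|bu\|_p\lesssim\|F\|_p$. The Littlewood-Paley inequality, applied for each $z$, gives
\begin{equation}\label{e:LP}
\|bu\|_p^p\lesssim\int|b|^p\Big(\sum_\delta|u_\delta|^2\Big)^{p/2}.
\end{equation}

\emph{Case 1: $p\le2$.} Split the sum into blocks, and use \eqref{e:size}, \eqref{e:zero} and $p/2\le1$. The right side of \eqref{e:LP} is at most a constant times
\[
\int F^p+\sum_\delta\int\kappa_\delta(x)^p\inf_{B(x,\delta)}F^p\,dx .
\]
This is $O(\|F\|_p^p)$, by Lemma \ref{l:carl} applied to the level sets of $F^p$.

\emph{Case 2: $p>2$.} Put $d\sigma=|b|^pdx$ and $q=p/2$, so that $q'=p/(p-2)$. For $g\ge0$ define
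\[
\mathcal Hg(y)=\sup_{B\ni y}\frac{\theta(B)^2}{|B|}\int_Bg\,d\sigma .
\]
By \eqref{e:size}, $|u_\delta(x)|^2\lesssim\theta(z,\delta)^2\av{F_\delta^2}_{B(x,\delta)}$. Fubini's theorem then gives
\[
\int\sum_\delta|u_\delta|^2g\,d\sigma\lesssim\int F^2\,\mathcal Hg\,dy .
\]
So it suffices to show that $({\rm S}_p)$ implies $\|\mathcal Hg\|_{q'}\lesssim\|g\|_{L^{q'}(\sigma)}$. We follow Sawyer's argument \cite{Sa}, keeping in mind that $\sigma$ need not be doubling.

We may restrict the supremum to finitely many balls $B_i$, with radii in $C_0^{\mathbb Z}$ and with $\sigma(B_i)>0$. Partition their union into sets $E_i\subset B_i$ on which $B_i$ realizes the maximum. Then $\|\mathcal Hg\|_{q'}^{q'}=\sum a_i(\mathcal Lg)_i^{q'}$, where
\[
a_i=|E_i|\Big(\frac{\theta(B_i)^2\sigma(B_i^*)}{|B_i|}\Big)^{q'},\qquad(\mathcal Lg)_i=\frac1{\sigma(B_i^*)}\int_{B_i}g\,d\sigma .
\]
Keep the $a_i$ fixed. The map $\mathcal L$ is bounded from $L^\infty$ to $\ell^\infty$. By the Marcinkiewicz theorem we need only prove weak type $(1,1)$ with respect to $\sigma$ and the weights $a_i$.

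Order the balls with $(\mathcal Lg)_i>\alpha$ by decreasing radius, and those of equal radius by decreasing $\sigma(B_i^*)$. Select each ball that is disjoint from all those selected earlier. Attach each $B_i$ to the first selected ball $B$ that meets it. If $B_i$ has smaller radius than $B$, then $B_i^*\subset B^*$. If the radii are equal, then $B_i\subset B^*$ and $\sigma(B_i^*)\le\sigma(B^*)$. In both cases
\[
a_i\lesssim\int_{E_i}\Big[\sup_{y\in B'\subset B^*}\theta(B')^2\av{|b|^p}_{B'}\Big]^{q'}dy .
\]
By $({\rm S}_p)$, the sum of the $a_i$ attached to $B$ is at most $C\sigma(B^*)\le C\alpha^{-1}\int_Bg\,d\sigma$. The selected balls are disjoint, so the weak type estimate follows. \qed

\section{Necessity of the conditions}

\subsection{Test functions}

\begin{proposition}\label{p:test}
There is an integer $N_0$ with the following property. For every monomial $Y$ and every ball $B$ relative to $(Y,J)$, there are $f_{B,1},\dots,f_{B,N_0}\in\Sch$ such that, for every $Q$,
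\[
|f_{B,a}|\lesssim\MM\one_B,\qquad\theta(B)\,|b_Y|\,\one_B\lesssim\sum_{a=1}^{N_0}|Q\K_Jf_{B,a}| .
\]
\end{proposition}

\begin{proof}
Write $B=B(x,c\delta)$, where the small constant $c$ will be fixed below. Evaluate $\mu_j,\rho,r_j,\theta$ at $(z,\delta)$, and let $D=\{j:\mu_j<\rho\}$. Then $D\cap E=\emptyset$, and $r_j=\rho$ for $j\notin D$. There is at least one index $\ell\notin D$.

Pass to the normalized coordinates at $x$, and divide them by $r_1,\dots,r_n,\delta$. For the rest of the proof $(z,t)$ denotes these new coordinates. The fields $Z_j'=r_jZ_j$, $\bar Z_j'=r_j\bar Z_j$ and $T'=\delta T$ have the form \eqref{e:Z}, with $P_j$ replaced by $p_j=\delta^{-1}P_j^x(r_j\,\cdot)$. The $p_j$ have only mixed terms and have bounded coefficients. For $j\in D$ the largest coefficient is comparable to $1$. Each monomial is a positive multiple of its primed version, and $\rho^2Y=\theta Y'$.

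\emph{Step 1: a partially CR function.} For $j\in D$, let $k_{j,\tau}$ be the reproducing kernel at $0$ of the space of entire functions in $L^2(e^{-2\tau p_j})$. We recall the standard proof that $k_{j,\tau}(0)\gtrsim1$ for $\frac12\le\tau\le2$.

The mass of $\triangle p_j$ on $|z|<R$ is $\gtrsim R^2$ for $R\ge1$. So there is a positive measure $\beta\le2\tau\triangle p_j$ of mass $8\pi$, supported in a fixed disc. Let $g$ be the logarithmic potential with $\triangle g=\triangle\log|z|^2+\one_{\{|z|<2\}}-\beta$. The total mass is zero, so $g=\log\min(1,|z|^2)+O(1)$. The function $\varphi=2\tau p_j+g$ is subharmonic, with $\triangle\varphi\ge1$ on $|z|<2$.

Let $\chi_0$ be a fixed cutoff supported in $|z|<1$ and equal to $1$ near $0$. H\"ormander's theorem \cite{Ho} gives $v$ with $\bar\partial v=\bar\partial\chi_0$ and $\int|v|^2e^{-\varphi}\lesssim1$. The singularity of $\varphi$ forces $v(0)=0$. Thus $\chi_0-v$ is entire, equals $1$ at $0$, and has bounded norm in $L^2(e^{-2\tau p_j})$. This gives the lower bound.

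Put $\zeta=t+i\sum_{j\in D}p_j(z_j)$ and
\[
\Phi=\int e^{i\tau\zeta}\,\psi(\tau)\prod_{j\in D}\big(\psi(\tau)k_{j,\tau}(z_j)\big)\,d\tau .
\]
This is an entire function of $\zeta$ and $(z_j)_{j\in D}$. Up to a constant, it is the convolution in $t$ of a fixed Schwartz function with the rescaled kernels of the operators $\psi_\delta S_j$, $j\in D$, with pole at the origin. These kernels are Hermitian. So Lemma \ref{l:ker}(a) shows that $\Phi$ lies in a fixed bounded subset of the Schwartz class in the variables $((z_j)_{j\in D},t)$. Since $\Phi(0)\gtrsim1$, by \eqref{e:grow} we can choose $c$ so that $|\Phi|\gtrsim1$ on $B$.

\emph{Step 2: the test functions.} Let $\mathcal A$ be the algebra of polynomials in the generators $z_1,\dots,z_n$, $\bar z_j$ $(j\notin D)$ and $\zeta$. Let $\Pi_1,\Pi_2,\dots$ be the products of at most three generators. Let $\chi$ be a fixed cutoff in the variables $(z_j)_{j\notin D}$, equal to $1$ near the closed unit polydisc. Put
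\[
U_a=Z_\ell'(\chi\,\Pi_a\Phi),\qquad f_{B,a}=\rho^2\,\Box_JU_a .
\]
For $j\in D$ we have $j\notin J$ and $\bar Z_j'U_a=0$, so $\Box_jU_a=0$. For $j\notin D$, the operator $\rho^2\Box_j$ is $-Z_j'\bar Z_j'$ or $-\bar Z_j'Z_j'$. Hence, in the rescaled coordinates, the $f_{B,a}$ lie in a fixed bounded subset of $\Sch$. In these coordinates $\MM\one_B$ is bounded below by a constant times a fixed negative power of $1+|z|+|t|$. Thus $|f_{B,a}|\lesssim\MM\one_B$.

Next, $SU_a=0$. If $J\ne\emptyset$ this follows from (K3), since $U_a$ has spectrum in $\tau>0$. If $J=\emptyset$ it holds because the range of $Z_\ell$ is orthogonal to the null space of $\bar Z_\ell$. Therefore $\K_Jf_{B,a}=\rho^2U_a$.

\emph{Step 3: isolating $Y$.} Fix $y=(w,t')\in B$. There is $u_0\in\mathcal A$, of bounded degree and with bounded coefficients, such that $Y'u_0(y)=1$ and every other monomial applied to $u_0$ vanishes at $y$. For $Y=Z_kZ_l$, $Z_k\bar Z_l$ or $\bar Z_k\bar Z_l$, take a multiple of $z_kz_l$, $z_k\bar z_l$ or $\bar z_k\bar z_l$. The barred indices lie in $E$, hence outside $D$. For $Y=T$, take
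\[
u_0=t+i\sum_{j=1}^np_j(z_j)-i\sum_{j=1}^n\partial^2p_j(w_j)\,z_j^2 .
\]

If the generator $\zeta$ is replaced by $\zeta-ip_\ell$, then $Z_\ell'$ acts on $\mathcal A$ as the partial derivative in $z_\ell$. So $u_0=Z_\ell'v_0$ for some $v_0\in\mathcal A$, again with bounded degree and coefficients.

Regard $v_0/\Phi$ as a holomorphic function of the generators. Let $\sum c_a\Pi_a$ be its Taylor polynomial of degree three at their values at $y$. The $c_a$ are bounded, and $\sum c_a\Pi_a\Phi-v_0$ vanishes to fourth order at $y$. So $\sum c_aU_a$ and $u_0$ have the same derivatives at $y$ up to order two. We conclude that
\[
\sum_ac_a\,Q\K_Jf_{B,a}(y)=\rho^2Qu_0(y)=\theta\,b_Y(y).
\]
Since $\theta\approx\theta(B)$, the proof is complete.
\end{proof}

\subsection{Necessity in Theorems \ref{t:main} and \ref{t:end}}
By \eqref{e:conj} it suffices to treat the coefficients of $Q$. Let $b=b_Y$. If $Q\K_J$ maps $L^{p,1}$ to $L^p$, then Proposition \ref{p:test} gives
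\[
\theta(B)\|b\one_B\|_p\lesssim\|\MM\one_B\|_{L^{p,1}}\lesssim|B|^{1/p}.
\]
This is $({\rm C}_p)$. In particular, $({\rm C}_p)$ is necessary for boundedness on $L^p$.

Now let $Q\K_J$ be bounded on $L^p$ with $p>2$. Put $q=p/2$ and $d\sigma=|b|^pdx$. A bounded linear operator on $L^p$ is also bounded on $L^p(\ell^2)$. So Proposition \ref{p:test} and \eqref{e:FS} give, for finitely many balls $B_i$ and numbers $c_i\ge0$,
\begin{equation}\label{e:l2}
\Big\|\sum c_i\theta(B_i)^2\one_{B_i}\Big\|_{L^q(\sigma)}\lesssim\Big\|\sum c_i\one_{B_i}\Big\|_q .
\end{equation}

Let the $B_i$ lie in a ball $B$, and put $H=\max_i\theta(B_i)^2\av{|b|^p}_{B_i}\one_{B_i}$. Partition $\bigcup B_i$ into sets $E_i\subset B_i$ on which the $i$th term is the largest. Given $g\ge0$ in $L^q$, take $c_i=|B_i|^{-1}\int_{E_i}g$.

For $\phi\ge0$ we have $\int\phi\sum c_i\one_{B_i}\le\int g\,\MM\phi$. So the right side of \eqref{e:l2} is $O(\|g\|_q)$. By H\"older's inequality,
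\[
\int gH=\sum c_i\theta(B_i)^2\sigma(B_i)\lesssim\sigma(B)^{1/q'}\|g\|_q .
\]
Thus $\int H^{q'}\lesssim\sigma(B)$. Since balls are open, the supremum in $({\rm S}_p)$ is an increasing limit of such functions $H$. This proves $({\rm S}_p)$. \qed

\section{Criteria in terms of the Levi form}

\subsection{Proof of Corollary \ref{c:box}}\label{ss:cor}
Suppose that $\theta(z,\delta)\lesssim\theta(z,0)$ for almost every $z$ and all $\delta$. Then $({\rm C}_p)$ is equivalent to \eqref{e:zero}, for every $p$, because $\theta$ is essentially constant on balls.

By conjugation we may assume that $k\notin J$, so that $J_k=J$. Then
\[
Q=b\,\bar Z_kZ_k=b\,Z_k\bar Z_k+2ib\lambda_kT,\qquad\bar Q=\bar b\,Z_k\bar Z_k .
\]
For $Z_k\bar Z_k$ we have $\theta\equiv1$. For $T$, the inequality $\mu_j^2\le\delta/\lambda_j$ gives $\theta(z,\delta)\le\theta(z,0)$. Moreover $1/\theta(z,0)$ equals $\max_{j\in J}\lambda_j$ if $J\neq\emptyset$, and $\min_j\lambda_j$ if $J=\emptyset$. The corollary now follows from Theorem \ref{t:main}. \qed

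\subsection{Proof of Theorem \ref{t:loc}}
For fixed $\mu_1,\dots,\mu_n$, the expression defining $\theta$ increases with $\rho$. So when $E(Y,J)=\emptyset$, the function $\theta$ is the maximum of the expressions obtained by taking $E=\{1\},\dots,\{n\}$. In comparing $\theta$ with (L), we may therefore assume that $E\ne\emptyset$. Write $\lambda_E=\sum_{j\in E}\lambda_j$ and $\nu=\nu(Y,E)$.

\emph{Sufficiency.} The frequencies with $\delta\ge1$ are controlled by \eqref{e:low}, since $\|\chi f\|_1+\|(\chi f)^\sharp\|_p\lesssim\|f\|_p$. Among the other frequencies, the regular pairs are controlled by (K4).

On a compact set, and for $\delta\le1$, we have $\mu_j^2\gtrsim\delta$, $\rho^2\lesssim\delta/\lambda_E$ and $\lambda_E\lesssim1$. Hence
\[
\Theta(z):=\sup_{\delta\le1}\theta(z,\delta)\lesssim\lambda_E^{-\nu/2},
\]
and (L) gives $|\chi b_Y|\lesssim1/\Theta$. Now apply \eqref{e:LP} with the coefficient $1/\Theta(z)$ and $\Delta\subset(0,1)$. By \eqref{e:size} we get $\|\chi b_Yu\|_p\lesssim\|F\|_p$. Summing over $h$ completes this half of the proof.

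\emph{Necessity.} Let $x$ lie in a compact set, and let $\chi=1$ near that set. Take $B=B(x,\delta)$ with $\delta$ small. The radii $r_j$ lie between $c\delta^{1/2}$ and $C\delta^{1/m}$, and the rescaled $f_{B,a}$ are bounded in $\Sch$. So every Schwartz seminorm of $(1-\chi)f_{B,a}$ is $O(\delta^N)$ for all $N$. By Proposition \ref{p:test} and Lemma \ref{l:conv},
\[
\theta(B)\|b_Y\one_B\|_p\lesssim|B|^{1/p}+\delta^N\lesssim|B|^{1/p}.
\]
Letting $\delta\to0$, we see that $|b_Y|\theta(z,0)$ is bounded on the part of the compact set where no $\lambda_j$ vanishes. For $Y=T$ this is (L). For the other monomials it gives, on compact sets,
\begin{equation}\label{e:div}
|b_Y|\prod\lambda_k(z_k)^{1/2}\lesssim\lambda_E^{\nu/2},
\end{equation}
where the product is over the $\nu$ factors of $Y$ with index $k\notin E$. We use smoothness to remove this product.

The nonzero polynomial $\lambda_E$ depends only on $(z_j)_{j\in E}$. By Hironaka's theorem \cite{Hi}, there is a proper surjective real analytic map $\pi$ from a manifold onto $\C^{E}$ such that, in local coordinates $\xi$, the function $\lambda_E\circ\pi$ is a nonvanishing multiple of some $\xi^\beta$. Let $x'$ denote the remaining variables of $M$, and put $\tilde b(\xi,x')=b_Y(\pi(\xi),x')$.

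The product in \eqref{e:div} depends only on $x'$, and is nonzero for a dense set of $x'$. For those $x'$ we conclude that $\partial_{\xi_i}^a\tilde b=0$ on $\{\xi_i=0\}$ whenever $a<\nu\beta_i/2$. By continuity this holds for all $x'$. Taylor's formula in each $\xi_i$ now gives $|\tilde b|\lesssim|\xi^\beta|^{\nu/2}$ locally. Since $\pi$ is proper and surjective, (L) follows. The coefficients of $\bar Q$ are treated by \eqref{e:conj}. \qed

\section{Examples}

We return to Section \ref{ss:special}, where $n=2$, $P_j=|z_j|^{m_j}$ and $J=\{2\}$. Parts (a) and (c) of the theorem stated there are cases of Corollary \ref{c:box} and Theorem \ref{t:loc}. For the rest, note that
\[
\mu_j(z_j,\delta)^{-2}\approx\delta^{-1}\big(|z_j|+\delta^{1/m_j}\big)^{m_j-2}.
\]
We have $\theta=\max(1,\mu_2/\mu_1)^2$ for $Z_1Z_1$, and $\theta=\max(1,\mu_2/\mu_1)$ for $Z_1Z_2$. For the conjugate monomials $\theta\equiv1$.

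\subsection{Equal and unequal degrees}
If $m_1=m_2$, then $\mu_2^2/\mu_1^2\lesssim1+\lambda_1/\lambda_2$. So $\theta(z,\delta)\lesssim\theta(z,0)$, and part (b) follows as in Section \ref{ss:cor}.

This pointwise criterion can fail for unequal degrees. Take $(m_1,m_2)=(4,6)$, $Y=Z_1Z_1$ and $b=\lambda_2/(\lambda_1+\lambda_2)$. The ball of radius $\varepsilon^6$ centered at $(0,\varepsilon,0)$ has $r_1\approx\varepsilon^{3/2}$, $r_2\approx\varepsilon$ and $\theta\approx\varepsilon^{-1}$. We have $b\approx1$ where $|z_1|\le\varepsilon^2$ and $|z_2|\approx\varepsilon$, which is a proportion $\approx\varepsilon$ of the ball. Letting $\varepsilon\to0$ shows that $({\rm C}_p)$ fails for every $p>1$.

\subsection{A finite critical exponent}
Take $(m_1,m_2)=(4,2)$ and $Y=Z_1Z_1$. For balls centered in a compact set, $\theta\approx1$ when $\delta\le1$. When $\delta\ge1$, we have $\theta\approx\delta^{1/2}$ and $|B|\approx\delta^{5/2}$. So every bounded $b$ with compact support satisfies $({\rm C}_5)$.

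Conversely, let $b$ be measurable and not almost everywhere zero. Condition $({\rm C}_p)$ gives $\int_{B(0,\delta)}|b|^p\lesssim\delta^{(5-p)/2}$ for large $\delta$. This is impossible for $p>5$.

For $p=5$ it gives $b\in L^5$, so the right side of $({\rm S}_5)$ is bounded. But in $({\rm S}_5)$ for the ball $B(0,\delta_0)$, the integrand is $\gtrsim(\delta\cdot\delta^{-5/2})^{5/3}\approx|B(0,\delta)|^{-1}$ on $B(0,\delta)$, for all large $\delta\le\delta_0$. The left side therefore grows at least like $\log\delta_0$. Thus no nonzero coefficient makes $b\,Z_1Z_1\K$ bounded on $L^p$ when $p\ge5$. This proves (d), and shows that $L^{p,1}$ cannot be replaced by $L^p$ in Theorem \ref{t:main}.

In this example $\lambda_2\equiv1$, so assertion (3) of \cite[Theorem 2.4.2]{NS} would allow $b\equiv1$. Its failure can also be seen directly. For $a>0$, the Schwartz functions
\[
u_a=\int e^{i\tau(t+i|z_1|^4+i|z_2|^2)/a}\,\psi(\tau)\,d\tau
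\]
are CR, so $\Box_Ju_a=-2iTu_a$. By homogeneity, $\|Z_1Z_1u_a\|_p/\|\Box_Ju_a\|_p=c\,a^{1/2}$ with $c>0$. This is unbounded as $a\to\infty$, for every $p$. In \cite[\S4.4]{NS}, (3) is deduced from (2), whose hypothesis contains the additional factor $\lambda_k$. That factor is bounded on compact sets, but in general not on $M$. The local form of (3) is contained in Theorem \ref{t:loc}.

\end{document}
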